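# Eigenspinors near a piece of conformal infinity: a log log threshold and non-product metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. and S. Moroianu proved that a spin manifold with an end $f(x)^2(dx^2+h_M)$, $\int_0 f=\infty$, has no $L^2$ eigenspinors of real eigenvalue if the Dirac operator of $M$ is essentially self-adjoint. We remove the hypothesis on $M$ whenever $\log^+\log^+(1/f)$ is integrable, and we show that the iterated logarithm is optimal. We also remove the product hypothesis, under an expansion condition on $f$. Some condition of this kind is necessary: we construct a complete metric with an $L^2$ eigenspinor whose conformal compactification is a product to infinite order.

## 1. Results

Throughout, $(X,g)$ is a connected, possibly incomplete, Riemannian spin manifold of dimension $n\ge2$. An *eigenspinor* is a distributional, hence smooth, solution of $D_g\psi=\lambda\psi$ with $\lambda\in\mathbb R$. By unique continuation, it vanishes identically if it vanishes on an open set. If $g=f^2h$ and $\phi=f^{(n-1)/2}\psi$, conformal covariance gives
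$$D_h\phi=\lambda f\phi,\qquad |\psi|^2dv_g=f|\phi|^2dv_h. \tag{1}$$

### Previous results

The best results I know of in this setting are the following.

* **Moroianu–Moroianu [MM, Theorem 2.1].** Suppose that $X$ contains an open set
$$\big((0,\epsilon)\times M,\ f(x)^2(dx^2+h_M)\big),\qquad 0<f\in C^\infty((0,\epsilon]),\quad \int_0^\epsilon f\,dx=\infty. \tag{2}$$
If $D_M$ is essentially self-adjoint, then $X$ has no nonzero $L^2$ eigenspinor.
* **Lott [L].** Suppose that $g=f^2h$ is complete, $h$ is smooth up to a nonempty boundary, and $1/f$ is locally Lipschitz up to that boundary. Then $X$ has no nonzero $L^2$ harmonic spinor.
* **Guillarmou–Moroianu–Park [GMP].** Suppose that $X$ is the interior of a compact manifold with boundary defining function $x$, and $g=x^{-2}h$ with $h$ smooth and $|dx|_h=1$ on the boundary. Then the Dirac spectrum is purely absolutely continuous. For the Laplacian on conformally compact manifolds, unique continuation at infinity and absence of embedded eigenvalues are due to Mazzeo [Ma].

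### Arbitrary cross-sections

In the situation (2), put
$$r(x)=\int_x^\epsilon f,\qquad J_R=\{x:R<r(x)<R+1\},\qquad L(t)=\log^+\log^+t,$$
$$\Lambda(f)=\limsup_{R\to\infty}\int_{J_R}L(1/f)\,dx .$$
Let $d(M)\in(0,\infty]$ be the supremum of the radii of the compact closed metric balls in $M$.

**Theorem 1.** *Suppose that $X$ contains an open set (2), and that either*

*(i) $\Lambda(f)<d(M)/16$, or*

*(ii) $D_M$ is essentially self-adjoint.*

*Then every eigenspinor satisfying*
$$\lim_{R\to\infty}\int_{J_R\times M}|\psi|^2dv_g=0 \tag{3}$$
*is zero. In particular, if $\int_0^\epsilon L(1/f)\,dx<\infty$, there are no nonzero $L^2$ eigenspinors, whatever the manifold $(M,h_M)$ is.*

Case (ii) is the theorem of [MM], with $L^2$ weakened to (3). The new case is (i), in which $M$ may be an arbitrarily small ball. For example, a single open set $\big((0,\infty)\times M,\ dr^2+w(r)^2h_M\big)$ with $\int dr/w<\infty$ and $\inf w>0$ rules out $L^2$ eigenspinors on all of $X$. This applies to every spin quotient $\Gamma\backslash\mathbb H^n$ with nonempty domain of discontinuity.

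The hypothesis on $D_M$ cannot simply be deleted from [MM]. The next result shows that (i) is sharp up to the numerical constant.

**Theorem 2.** *Let $d>0$, and let $M=(-d,d)\times T^{n-2}$ be flat, so that $d(M)=d$. Let $\Psi\ge0$ be nondecreasing with $\Psi(t)=o(\log\log t)$ as $t\to\infty$. There is a metric (2) on $(0,1)\times M$ with a nonzero $L^2$ harmonic spinor, such that*
$$\Lambda(f)\le120\,d\qquad\text{and}\qquad\int_0^1\Psi(1/f)\,dx<\infty .$$

### Non-product metrics

**Theorem 3.** *Suppose that $X$ contains an open set $\Omega=(0,\epsilon)\times U$, with $U\subset\mathbb R^{n-1}$ a ball, on which $g=\rho(x)^{-2}h$. Here $h$ is any Riemannian metric smooth on $[0,\epsilon)\times U$, and $0<\rho\in C^\infty((0,\epsilon])$ satisfies*
$$\rho''\in L^1(0,\epsilon),\qquad \lim_{x\to0}\frac{\rho'}{\rho\,(1+|\rho''|)}=+\infty. \tag{H}$$
*Then every eigenspinor which is square integrable on $\Omega$ is zero.*

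Condition (H) holds near $0$ for $x^\alpha$ ($\alpha\ge1$), for $x/|\log x|$, for $2^{-1/x}$, and for every convex $\rho$ which is $C^2$ up to $0$ with $\rho(0)=0$. The case $\rho=x$ is the Dirac counterpart of Mazzeo's theorem. It contains the absence of eigenvalues in [GMP], and it needs neither compactness nor $|dx|_h=1$.

**Theorem 4.** *For every $n\ge2$ there are a spin structure and a complete metric $g=\rho(x)^{-2}h$ on $(0,\infty)\times T^{n-1}$ such that:*

* *$h$ is smooth up to $x=0$, where it agrees to infinite order with the flat product metric;*
* *$\rho$ is smooth on $[0,\infty)$, and $C^{-1}2^{-1/x}\le\rho\le C\,2^{-1/x}$;*
* *$D_g$ has a nonzero $L^2$ eigenspinor of eigenvalue $1$.*

So the product hypothesis of [MM] cannot be relaxed to a product to infinite order, and the second condition in (H) cannot be dropped. The example also shows that Lott's theorem does not extend to nonzero eigenvalues.

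### Sources of the methods

Theorem 1 uses Domar's proof [D] of Levinson's log log theorem; see [LP] for elliptic versions of that theorem. It also uses a Holmgren–Ovsyannikov iteration with Ehrenpreis-type test functions. Finite propagation speed was applied to unique continuation for Dirac operators in [BS]. Theorem 3 uses a multiplier argument of Rellich–Carleman type; compare [KOY] for Euclidean Dirac operators with divergent potentials. Theorem 4 combines the frequency switching of Pliś [P] with the spinor representation of surfaces [F, K].

## 2. Proof of Theorem 1

Write $D_h=c(\partial_x+A)$, where $c$ is Clifford multiplication by $\partial_x$, and $A$ is $D_M$ or $D_M\oplus(-D_M)$ according to the parity of $n$. Then $c^*=-c$, $c^2=-1$ and $cA=-Ac$. With $V=\lambda f$, equation (1) gives
$$(\partial_x+A)\phi=-Vc\phi,\qquad(\partial_x-A)c\phi=V\phi. \tag{4}$$

In case (ii), let $B=M$. In case (i), choose $d_0>16\Lambda(f)$, $d>0$, and a ball $B=B(y_0,d_0+2d)$ with compact closure.

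Put $m(x)=\|\phi(x,\cdot)\|_{L^2(B)}$. We have $\int_{J_R}f=1$ and $\int_{J_R}fm^2\to0$. Hence there are points $x_j\in J_j$ such that, with $I_j=[x_{j+1},x_j]$,
$$m(x_j)\to0,\qquad |I_j|\to0,\qquad\int_{I_j}f\le2,\qquad\int_{I_j}fm^2\to0. \tag{5}$$

### Case (ii)

Pair the first equation of (4) with a test spinor on $M$ and integrate from $x_j$ to a point $x$ with $m(x)<\infty$. Since $m\in L^2_{\rm loc}$, the resulting identity extends to test spinors in the domain of the self-adjoint closure of $A$.

As in [MM], let $\Pi=1_{[-N,N]}(A)$, which commutes with $c$. Then $\Pi\phi$ solves (4) as an ordinary differential equation with bounded operator coefficients. Since $Vc$ is skew-adjoint, $\|\Pi\phi(x)\|\le e^{Nx}m(x_j)$ for almost every $x>x_j$. Letting $j\to\infty$ and then $N\to\infty$ gives $\phi=0$.

### Case (i)

We need a quantitative form of Domar's argument.

**Lemma 5.** *Let $H(x+is)$ be bounded and holomorphic on the strip $|s|<d_0$. Suppose that $|H(x+is)|\le\mathsf M(x)$, where $\int_{\mathbb R}L(\mathsf M)\,dx\le d_0/8$. Then $|H|\le e^4$ on the real axis.*

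*Proof.* The function $u=\log^+|H|$ is subharmonic. For $k\ge1$ let $\mu_k=|\{\log^+\mathsf M>2^k\}|$ and $r_k=3\mu_k+2^{-k-2}d_0$. Then $\sum\mu_k\le d_0/(8\log2)<d_0/5$, so $\sum r_k<d_0$.

Suppose that $u(z_k)\ge2^{k+1}$, and that the closed disc of radius $r_k$ about $z_k$ lies in the strip. If $u<2^{k+2}$ on this disc, the mean value inequality gives
$$2^{k+1}\le2^k+2^{k+2}\,\frac{2r_k\mu_k}{\pi r_k^2}<2^{k+1},$$
which is absurd. So the disc contains a point $z_{k+1}$ with $u(z_{k+1})\ge2^{k+2}$. Starting from a real $z_1$ with $u(z_1)\ge4$, this iteration stays in the strip and contradicts the boundedness of $H$. ∎

**Step 1: reduction to two variables.** Make $h_M$ complete by a conformal factor which is at least $1$ and equals $1$ near $\overline B$. Let $A$ now denote the corresponding operator. It is essentially self-adjoint, and $e^{isA}$ propagates supports with speed at most one [C]. Equations (4) still hold over $B$.

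Fix a smooth spinor $\eta$ of $L^2$ norm one with compact support in $B(y_0,d)$. For $|s|<d_0+d$, the spinor $e^{isA}\eta$ is smooth and compactly supported in $B$. With inner products linear in the first slot, define the smooth functions
$$G_1(x,s)=\langle1_B\phi(x),e^{isA}\eta\rangle,\qquad G_2(x,s)=\langle1_Bc\phi(x),e^{isA}\eta\rangle .$$
By (4),
$$(\partial_x+i\partial_s)G_1=-VG_2,\qquad(\partial_x-i\partial_s)G_2=VG_1,\qquad|G_1|,|G_2|\le m(x). \tag{6}$$

**Step 2: $G=(G_1,G_2)$ is bounded on $(0,x_1]\times[-d,d]$.** Consider the $L^2(M)$-valued measure on $\mathbb R$
$$\nu_j=1_B\big(\phi(x_{j+1})\,\delta_{x_{j+1}}-\phi(x_j)\,\delta_{x_j}-1_{I_j}Vc\phi\,dx\big).$$
By (5) and Cauchy–Schwarz, its total variation is at most $1$ for large $j$. The kernel
$$k(x,\xi)=e^{-x\xi}\big(1_{\{x>0,\ \xi\ge0\}}-1_{\{x<0,\ \xi<0\}}\big)$$
satisfies $|k|\le1$ and $(\partial_x+\xi)k=\delta_0(x)$. Set
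$$P_j(x,s)=\Big\langle\int k(x-x',A)\,d\nu_j(x'),\ e^{isA}\eta\Big\rangle .$$
Then $|P_j|\le1$ for large $j$, and in the sense of distributions
$$(\partial_x+i\partial_s)P_j=\langle\nu_j,e^{isA}\eta\rangle=(\partial_x+i\partial_s)(1_{I_j}G_1).$$
So $H_j=1_{I_j}G_1-P_j$ agrees almost everywhere with a holomorphic function on the strip $|s|<d_0+d$. It has the majorant $1+1_{I_j}m$, which is bounded because $m$ is continuous.

Now use $L(1+t)\le1+L(t)$, $\;m\le\max(fm^2,1/f)$ and $L(t)\le\sqrt t$. They give
$$\int_{\mathbb R}L(1+1_{I_j}m)\le|I_j|+\int_{I_j}L(1/f)+\Big(|I_j|\int_{I_j}fm^2\Big)^{1/2}.$$
The upper limit of the right side is at most $2\Lambda(f)<d_0/8$. Lemma 5, applied to vertical translates of $H_j$, yields $|G_1|\le e^4+1$ on $I_j\times[-d,d]$ for all large $j$.

The same argument applies to $G_2$, using the second equation of (4) and replacing $(A,s)$ by $(-A,-s)$. On the finitely many remaining intervals, $G$ is bounded by continuity.

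**Step 3: vanishing.** Let $\omega_k$ be the $k$-fold convolution of the uniform probability density on $[-d/k,d/k]$. It is supported in $[-d,d]$ and has variance $d^2/(3k)$, so $\omega_k\to\delta_0$ weakly. For $0\le l\le k$, its $l$-th derivative is a measure of total variation at most $(k/d)^l$. Hence
$$g_l(x)=\int\partial_s^lG(x,s)\,\omega_k(s)\,ds\quad\text{satisfies}\quad|g_l(x)|\le(k/d)^l\sup_{|s|\le d}|G(x,s)| .$$
In particular, $g_l(x_j)\to0$ as $j\to\infty$. By (6), for $l<k$,
$$g_l'=\begin{pmatrix}-i&0\\0&i\end{pmatrix}g_{l+1}+V\begin{pmatrix}0&-1\\1&0\end{pmatrix}g_l .$$
The last matrix is skew and $V$ is real. Integrating from $x_j$ and letting $j\to\infty$ therefore gives $|g_l(x)|\le\int_0^x|g_{l+1}|$. Iterating, and using Step 2,
$$|g_0(x)|\le C\,\frac{(kx/d)^k}{k!}\le C\,(ex/d)^k\qquad(x\le x_1),$$
with $C$ independent of $k$.

Letting $k\to\infty$ gives $G(x,0)=0$ for $x<\min(x_1,d/e)$. This range does not depend on $\eta$. So $\phi$ vanishes on an open set, and $\psi=0$. ∎

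## 3. Proof of Theorem 2

We start from a classical entire function of Mittag-Leffler type. For $t\ge0$ let $\Sigma_t=\{\operatorname{Re}\xi\ge t,\ |\operatorname{Im}\xi|\le\pi\}$, with boundary oriented upwards on the vertical side. Put
$$E(\zeta)=\frac1{2\pi i}\int_{\partial\Sigma_t}\frac{\exp(e^\xi)}{\zeta-\xi}\,d\xi\qquad(\zeta\notin\Sigma_t).$$
By Cauchy's theorem this does not depend on $t$, so $E$ is entire.

We have $\int_{\partial\Sigma_0}\exp(e^\xi)\,d\xi=2\pi i$, because the horizontal sides cancel and the mean value property applies on the vertical side. Hence $E(\zeta)=\zeta^{-1}+O(|\zeta|^{-2})$ at distance at least $1/2$ from $\Sigma_0$. Taking $t=\operatorname{Re}\zeta+1$ gives $|E(\zeta)|\le C\exp(e^{\operatorname{Re}\zeta+1})$ for $\operatorname{Re}\zeta\ge0$.

For $a=\operatorname{Re}\zeta>1$ define the holomorphic functions
$$S(\zeta)=\frac1{2\pi i}\int_{\zeta-i\infty}^{\zeta}\big(\xi^{-1}-E(\xi)\big)\,d\xi,\qquad b(\zeta)=1-S(\zeta+5i)+S(\zeta-5i).$$
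Closing the contour to the left shows that $S(a+i\infty)=1$. Thus $S=O(1/a)$ for $\operatorname{Im}\zeta\le-4$, and $S=1+O(1/a)$ for $\operatorname{Im}\zeta\ge4$. Consequently,
$$|b|\le C/a\quad(|\operatorname{Im}\zeta|\le1),\qquad|b-1|\le C/a\quad(|\operatorname{Im}\zeta|\ge9),$$
and $|b|\le C\exp(e^{a+1})$ throughout.

Choose $0<\delta_j\le\kappa4^{-j}$, with $\kappa=\kappa(d)$ small. For $z=x+iy$ with $0<x<1$ and $|y|<d$, put
$$u(z)=\prod_{j\ge1}b\Big(\frac{2d+i(z-2^{-j})}{\delta_j}\Big),\qquad M_j=\exp\big(e^{3d/\delta_j+1}\big).$$
The product converges locally uniformly, and:

* $u$ is bounded and nonzero outside the strips $|x-2^{-j}|<9\delta_j$;
* $|u|\le CM_j$ on the $j$-th strip;
* $|u|\le C\delta_j$ for $|x-2^{-j}|\le\delta_j$.

The intervals $K_j=\{|x-2^{-j}|\le10\delta_j\}$ are disjoint. Choose a smooth $f_0$ which equals $1$ off $\bigcup K_j$, lies in $[M_j^{-2},1]$ on $K_j$, and equals $M_j^{-2}$ for $|x-2^{-j}|\le9\delta_j$. Let $f=f_0+\sum\beta_j$, where $\beta_j\ge0$ is smooth, has integral $2$, and is supported in $|x-2^{-j}|\le\delta_j$. Then
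$$\int_0^1f=\infty,\qquad\iint f|u|^2\,dx\,dy\le C+C\sum\delta_j^2<\infty.$$

Use the trivial spin structure, and take a constant spinor $\phi_0\neq0$ annihilated by Clifford multiplication by $\partial_x+i\partial_y$. Then $u\phi_0$ is harmonic for the flat metric, and (1) gives a nonzero $L^2$ harmonic spinor for $g$.

No interval $J_R$ contains a whole $K_j$, so each $J_R$ meets at most two of them. Also
$$\int_{K_j}L(1/f)\le20\delta_j\,L(M_j^2)=60d+O(\delta_j).$$
Hence $\Lambda(f)\le120d$. Finally, $\delta_j\Psi(M_j^2)\to0$ as $\delta_j\to0$. Choosing the $\delta_j$ small enough makes these numbers summable, and then $\int\Psi(1/f)<\infty$. ∎

## 4. Proof of Theorem 3

### 4.1. Reductions

Put
$$\ell=\rho'/\rho,\qquad b=(1+\rho''^2)^{1/2}.$$
By (H), $b\in L^1$, $\;b/\ell\to0$, and $\rho'$ has a finite limit $\rho'(0)\ge0$. It follows that $\rho\to0$ and $\rho\le Cx$. We centre $U$ at $0$ and shrink $\Omega$ so that $\ell\ge b$ and $h$ is smooth on $\overline\Omega$.

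Replace $h$ by $|dx|_h^2\,h$, so that $|dx|=1$. Then (1) gives
$$D_h\phi=V\phi,\qquad V=a/\rho,\qquad\int\rho^{-1}|\phi|^2<\infty, \tag{7}$$
where $a$ is $\lambda$ times a smooth positive function on $\overline\Omega$. Norms and integrals now refer to $h$.

If $\lambda=0$, we use Lott's argument. By (7), $\phi\in L^2$, and its $L^2$ norms on a sequence of slices $x=x_j\to0$ tend to zero. By Green's formula, its extension by zero to $x<0$ is weakly harmonic for a smooth extension of $h$. Unique continuation gives $\phi=0$.

Assume from now on that $\lambda\ne0$. Then $|V|\asymp1/\rho$, and so $1\le\ell\le C|V|$.

### 4.2. A multiplier inequality

Let $N,E_1,\dots,E_{n-1}$ be an orthonormal frame, smooth up to $x=0$. Trivialize the spinors so that the Clifford multiplications $c,\gamma_1,\dots,\gamma_{n-1}$ by these vectors are constant matrices. Vector fields act componentwise. We write $\partial w$ for all first derivatives of $w$, $\;d^\perp$ for the derivatives along the $E_j$, and $(\cdot,\cdot)$ for the real part of the pointwise inner product.

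Put $A=\sum c\gamma_jE_j$. Then $D_h=c(N-A)$ up to a bounded term of order zero. So for any cutoff $0\le\chi\le1$,
$$|(N-A+Vc)(\chi\phi)|\le C|\chi\phi|+|d\chi||\phi|. \tag{8}$$

We identify $\mathbb R\oplus\mathbb Rc$ with $\mathbb C$, and use $\operatorname{Re}$, $\operatorname{Im}$ and $|\cdot|$ accordingly. Let $w$ be smooth on $\Omega$ and vanish outside a compact subset of $[0,\epsilon)\times U$. For smooth real functions $\sigma$ and $\mu>0$, set
$$Z=\sigma-Vc,\qquad q=w+Z^{-1}Aw,\qquad F=Nw-Zq,$$
$$\Theta=Z^{-1}NZ,\qquad G=\mu Z^{-1},\qquad W=|w|^2+|Z|^{-2}|\partial w|^2 .$$
The pointwise hypotheses in the next lemma are needed only on the support of $w$.

**Lemma 6.** *(a) If $|d\log\mu|+|Z^{-1}dZ|\le C_1|Z|$, then*
$$\int\mu W\le C\int\mu\big(|w|^2+|Z|^{-2}|F|^2\big),$$
*where $C$ depends only on $C_1$, $h$, $a$, $\rho$ and the frame.*

*(b) If $|\sigma|+|d\log\mu|+|Z^{-1}dZ|=O(\ell)$ and $\int\mu\ell W<\infty$, then*
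$$\int\mu\Big[2\sigma|q|^2+(N\log\mu)(q,w)+(\Theta(w-q),w)\Big]\le\int\Big[2\mu|q||F|+C\mu W+C|d^\perp G||w||Nw|\Big], \tag{9}$$
*where $C$ depends only on $h$ and the frame.*

*Proof.* Let $\zeta_\delta=\zeta(\rho/\delta)$, where $\zeta$ is a cutoff equal to $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Then $|d\zeta_\delta|\le C\ell\le C|Z|$.

(a) Apply the elliptic estimate $\|\partial v\|^2\le C(\|(N-A)v\|^2+\|v\|^2)$ to the compactly supported spinor $v=\zeta_\delta\mu^{1/2}|Z|^{-1}w$. Use $(N-A)w=Zw+F$, and let $\delta\to0$.

(b) First suppose that $\mu\ge0$ vanishes near $x=0$. We have both
$$2\mu(q,Nw)=2\mu\sigma|q|^2+2\mu(q,F)$$
and
$$2\mu(q,Nw)=\mu N|w|^2+2(GAw,Nw).$$
Here $GA=\sum S_jE_j$, and the matrices $S_j=Gc\gamma_j$ are skew-adjoint. Therefore
$$\begin{aligned}2(S_jE_jw,Nw)={}&N(S_jE_jw,w)-E_j(S_jNw,w)-((NS_j)E_jw,w)\\&+((E_jS_j)Nw,w)-(S_j[N,E_j]w,w).\end{aligned}$$
Sum over $j$ and integrate. The divergence and commutator terms are $O(\mu W)$. The terms containing $E_jS_j$ are $O(|d^\perp G||w||Nw|)$. Moreover,
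$$\sum(NS_j)E_jw=(NG)Aw=(N\mu-\mu\Theta)(q-w).$$
Up to the stated errors, the second expression therefore integrates to
$$-\int\big[(N\mu)(q,w)+\mu(\Theta(w-q),w)\big].$$
Comparing with the first expression gives (9).

In general, apply this to $\zeta_\delta\mu$. The extra terms are bounded by $C\int_{\{\rho<2\delta\}}\mu\ell W$, which tends to zero. The left side converges by dominated convergence. ∎

### 4.3. A gain of decay

Put $\kappa=1$ if $\rho'(0)=0$, and $\kappa=2$ if $\rho'(0)>0$. We claim that
$$\ell\rho^{-\kappa}|\phi|^2\ \text{ is integrable near the origin.} \tag{10}$$

Take $N=-\nabla x$. Let $K$ be large, and let $\chi$ be a cutoff which equals $1$ near the origin and is supported where $Kb\le\ell$. For $\delta>0$ set
$$w=\rho^{-1/2}\chi\phi,\qquad\sigma=\ell/2,\qquad\mu=\rho\,(\rho+\delta)^{-\kappa}\exp\Big(-K\int_0^xb\Big).$$
By (7) and (8), $w$ and $F$ belong to $L^2$. Since $Z=\rho^{-1}(\rho'/2-ac)$, we have
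$$|Z|\asymp1/\rho,\qquad\Theta=\ell+O(b),\qquad|d^\perp G|\le C\mu/|Z| .$$
Lemma 6(a) with weight $1$ gives $W\in L^1$. Since $\mu\ell$ is bounded, Lemma 6(b) applies.

We have $N\log\mu=p-\ell$, where
$$p=\frac{\kappa\rho'}{\rho+\delta}+Kb\le3\ell .$$
Up to an error $O(b)(|q|^2+|w|^2)$, the bracket on the left of (9) equals
$$\ell|q-w|^2+p\,(q,w)=\Big(\ell-\frac p4\Big)|q-w|^2+\frac p4|q+w|^2\ge\frac p6\big(|q|^2+|w|^2\big).$$
Estimating the right side of (9) by Lemma 6(a), we obtain
$$\frac16\int\mu p\,(|q|^2+|w|^2)\le\int\mu\Big[2|q||F|+Cb(|q|^2+|w|^2)+C\rho^2|F|^2\Big].$$
Here $C$ is independent of $K$, $\chi$ and $\delta$, because $|d\log\mu|\le2\ell$ on the support of $w$. Fix $K\ge24C$. Absorbing terms gives
$$\int\mu p|w|^2\le C'\int\mu\,(p^{-1}+\rho^2)|F|^2 .$$

Now $\mu/p\le\rho^{2-\kappa}/\rho'$, which is bounded for both values of $\kappa$. Also $\mu\rho^2\le\rho^{3-\kappa}$ is bounded. Letting $\delta\to0$ proves (10), by Fatou's lemma.

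### 4.4. A Carleman estimate

Let $t=x+|y|^2$, where $y\in U$. Now take $N=-\nabla t/|\nabla t|$ on a fixed neighbourhood of the origin, and let $\nu$ be the dual 1-form.

We choose, in this order, a new large $K$, a small $\varepsilon$, a small $\eta$, and a large $\tau$. We work on $\{t<\eta\}$. The constants $C$ and $O(1)$ do not depend on these parameters. The symbol $o(1)$ refers to $\eta\to0$ with $K$ fixed, uniformly in $\tau$. Thus
$$-dt=\nu+o(1),\qquad-dx=\nu+o(1),\qquad K/\ell=o(1).$$

Let $\chi=\chi(t)$ equal $1$ for $t\le\eta/2$ and $0$ for $t\ge3\eta/4$. Put
$$\varphi=K^{-1}e^{-Kt},\qquad T=\tau e^{-Kt}|dt|,\qquad\sigma_0=\frac{\rho'(0)}{2\rho},$$
$$w=e^{\tau\varphi}\rho^{(1-\kappa)/2}\chi\phi,\qquad\sigma=T+\sigma_0,\qquad\mu=|Z| .$$
We have $\tau\,d\varphi=T\nu$ and $d\log\rho^{(1-\kappa)/2}=\sigma_0(\nu+o(1))$. So (8) gives
$$|F|\le(C+o(1)\sigma_0)|w|+Y,\qquad Y=e^{\tau\varphi}\rho^{(1-\kappa)/2}|d\chi||\phi| . \tag{11}$$

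**The coefficients.** Write $Z=T+Z_0$, with $Z_0=\rho^{-1}(\rho'(0)/2-ac)$. Then $Z_0/Z=\alpha+\beta c$, where
$$\alpha=\frac{V^2+\sigma\sigma_0}{V^2+\sigma^2}\in\Big[\frac{\sigma_0}\sigma,1\Big],\qquad\beta=-\frac{TV}{V^2+\sigma^2},\qquad\beta^2\le\frac{\alpha\sigma}{|Z|}.$$
Differentiating $T$ and $Z_0$ gives
$$Z^{-1}dZ=-K(1-\alpha-\beta c)\,dt-\ell(\alpha+\beta c)\,dx+O(1). \tag{12}$$

Define
$$\Gamma=K(1-\alpha)+\ell\alpha,\qquad S=\sqrt{\sigma\Gamma},\qquad Q=\sigma|q|^2+\Gamma|w|^2 .$$
For small $\eta$ we have $K\le\Gamma\le\ell$, $\;\sigma_0\le\ell$, and $\ell\le3|Z_0|\le3|Z|$. Hence
$$\sigma_0^2\le\sigma\alpha\ell\le S^2,\qquad\ell^2\beta^2\le3S^2,\qquad S^2\ge KT .$$
In particular $S\to\infty$ uniformly as $\tau\to\infty$. Note also that $|d^\perp G|=|\operatorname{Im}(Z^{-1}d^\perp Z)|$. So for $\eta$ small and then $\tau$ large, we have $\sigma\ge1$, and (11) and (12) give
$$\begin{gathered}\operatorname{Re}\Theta\ge(1-\varepsilon)\Gamma-C,\qquad|\operatorname{Im}\Theta|\le(\sqrt3+\varepsilon)S,\\|d^\perp G|\le\varepsilon S,\qquad|F|\le\varepsilon S|w|+Y.\end{gathered} \tag{13}$$

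**Integrability.** By (12), $|Z^{-1}dZ|\le C\ell\le C|Z|$, uniformly in the parameters. For fixed $\tau$ we have $\sigma=O(\ell)$ and $|Z|\asymp1/\rho$. The weight $\ell/\rho$ is admissible in Lemma 6(a), since
$$|d\log(\ell/\rho)|\le|\rho''|/\rho'+2\ell\le C/\rho .$$
With (10) and (11), this gives $\int|Z|\ell W<\infty$. So Lemma 6(b) applies, and $\int|Z|Q<\infty$.

**The estimate.** Since $N\log\mu=\operatorname{Re}\Theta$, the bracket on the left of (9) is
$$2\sigma|q|^2+\operatorname{Re}\Theta\,|w|^2-\operatorname{Im}\Theta\,(cq,w)\ \ge\ \Big(\frac12-2\varepsilon-\frac CK\Big)Q .$$
Here we used (13) and $\sqrt3\,S|q||w|\le\frac32\sigma|q|^2+\frac12\Gamma|w|^2$.

For the right side of (9), use $|Nw|\le|Z||q|+|F|$ together with
$$2S|q||w|\le Q,\qquad S^2|w|^2\le|Z|Q,\qquad|q|^2\le Q,\qquad|w|^2\le Q/K .$$
By (13) and Lemma 6(a),
$$2|Z||q||F|+C|d^\perp G||w||Nw|\le C|Z|\big(\varepsilon Q+\sqrt Q\,Y\big),$$
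$$\int|Z|W\le C\int|Z|\big((K^{-1}+\varepsilon)Q+Y^2\big).$$
For $K$ large and $\varepsilon$ small, we conclude that for all large $\tau$,
$$\int|Z|Q\le C\int|Z|Y^2 .$$

The function $\varphi$ decreases in $t$, $\;Y$ is supported in $\{t\ge\eta/2\}$, and $|Z|\le C\tau/\rho$. By (10), there is $C'$ independent of $\tau$ with
$$e^{2\tau\varphi(\eta/4)}\int_{\{t<\eta/4\}}|\phi|^2\le C'\tau\,e^{2\tau\varphi(\eta/2)} .$$
Letting $\tau\to\infty$ shows that $\phi=0$ on $\{t<\eta/4\}$. Hence $\psi=0$. ∎

## 5. Proof of Theorem 4

We first treat $n=2$. Let $z=x+iy$, with $x>0$ and $y\in\mathbb R/2\pi\mathbb Z$.

### 5.1. Spinors and surfaces

We use the following standard fact [F]. An oriented surface immersed in $\mathbb R^3$, with induced metric $\gamma$ and mean curvature $H$, carries a unit spinor $\psi_0$ for the induced spin structure such that $D_\gamma\psi_0=H\psi_0$. The sign convention is immaterial, since the chirality operator reverses the sign.

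To build a surface, let $f>0$, and let $\phi=(u,v)$ be a nowhere vanishing solution of
$$(\partial_x+i\partial_y)u=-fv,\qquad(\partial_x-i\partial_y)v=fu. \tag{14}$$
Its Weierstrass form [K] is the $\mathbb C\oplus\mathbb R$-valued 1-form
$$\omega(\phi)=\big(u^2dz-v^2d\bar z,\ \ u\bar v\,dz+\bar uv\,d\bar z\big).$$
By (14), this form is closed. A local primitive $\iota$ induces the metric $|\phi|^4|dz|^2$ and satisfies
$$(\partial_x^2+\partial_y^2)\iota=2f\big(-2uv,\ |u|^2-|v|^2\big).$$
So its mean curvature is $f/|\phi|^2$.

A *mode* $\phi=e^{iky}R(x)(\cos\theta(x),\sin\theta(x))$, with $R>0$, solves (14) for $f=f(x)$ exactly when
$$\theta'=f-k\sin2\theta,\qquad R'/R=k\cos2\theta. \tag{15}$$

### 5.2. The conformal factor and the modes

For $j\ge j_0$, with $j_0$ large, put
$$x_j=1/j,\qquad l_j=x_j-x_{j+1},\qquad k_j=2^j,\qquad m_j=k_jl_j=\frac{2^j}{j(j+1)} .$$
Parametrize the cell $C_j=[x_{j+1},x_j]$ by $x=x_{j+1}+l_jt$, $\;0\le t\le1$. Let $B_j\subset C_j$ be the part where $t\le0.9$, and put $B_{j_0-1}=[x_{j_0},\infty)$.

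Fix a smooth $p:[0,1]\to[\frac1{20},\frac1{10}]$ which equals $\frac1{10}$ on $[0,0.9]$ and $\frac1{20}$ near $1$. Fix $0\le\beta\in C_c^\infty((0.9,1))$ with integral $1$. Define
$$f=k_j\big(p(t)+T_j\beta(t)\big)\ \text{ on }C_j,\qquad f=k_{j_0}/20\ \text{ on }B_{j_0-1},$$
with $T_j\in[0,1]$ to be chosen. Then $f$ is smooth and $f\asymp2^{1/x}$. On $C_j$, the $N$-th derivative of $\rho=1/f$ is $O(2^{-j}j^{2N})$. So $\rho$ is smooth up to $x=0$.

Consider (15) with $k=k_j$. On $B_j$, take a constant angle with $\sin2\theta=\frac1{10}$ and $\cos2\theta>0.9$, and continue the solution to $x_j$. By (15), the values of $\theta(x_j)$ for $T_j=1$ and for $T_j=0$ differ by at least $m_j-0.2m_j>\pi$. So we can choose $T_j$ such that at $x_j$,
$$\sin2\theta=\tfrac1{20},\qquad\cos2\theta<-0.9 .$$
The angle then stays constant on $B_{j-1}$, where $f=k_j/20$.

We obtain a mode $\phi_j$ of frequency $k_j$ on $C_j\cup B_{j-1}$. Its length is an increasing exponential on $B_j$ and a decreasing exponential on $B_{j-1}$, with rates between $0.9k_j$ and $k_j$.

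Normalize the modes inductively so that $|\phi_{j+1}|=|\phi_j|$ at the point $t=0.1$ of $C_j$. Following the lengths from $t=1$ through $t=0.9$ and $t=0.1$ to $t=0$ gives
$$|\phi_{j+1}(x_{j+1})|\le e^{(0.1-0.72+0.2)m_j}|\phi_j(x_j)|=e^{-0.42m_j}|\phi_j(x_j)| .$$
Since $m_j\le2m_{j-1}$, it follows that
$$\sup_{C_j}|\phi_j|+\sup_{B_j}|\phi_{j+1}|\le Ce^{-m_j/10}. \tag{16}$$

On $B_j$, the sum $\phi_j+\phi_{j+1}$ solves (14). It never vanishes: the two modes have opposite signs of $\cos2\theta$, so they are pointwise linearly independent.

### 5.3. Gluing

Put $\omega=\omega(\phi_{j_0})$ over $B_{j_0-1}$. Over $C_j$, put
$$\omega=\begin{cases}\omega(\phi_{j+1}),&t\le0.02,\\ \omega(\phi_j+\phi_{j+1}),&0.04\le t\le0.5,\\ \omega(\phi_j),&t\ge0.6.\end{cases}$$
On each of the two remaining strips, call the larger mode $\phi_+$ and the smaller one $\phi_-$. There $|\phi_-|\le e^{-m_j/10}|\phi_+|$. Call a quantity on these strips *negligible* if it and each of its derivatives are $O(2^{-Nj})$ for every $N$.

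Each component of $\omega(\phi_++\phi_-)-\omega(\phi_+)$ is a sum of boundedly many terms
$$e^{\xi x+i\eta y}(c_1dx+c_2dy),\qquad\xi\in\mathbb R,\quad\eta\in\mathbb Z,\quad1\le|\xi|+|\eta|\le Ck_j .$$
We may take the pairs $(\xi,\eta)$ distinct, and each term is pointwise $O(|\phi_+||\phi_-|)$. The sum is closed, so each term is closed. It therefore has a primitive $c_0e^{\xi x+i\eta y}$ with $|c_0|\le|c_1|+|c_2|$. Thus
$$\omega(\phi_++\phi_-)-\omega(\phi_+)=dY,\qquad|\partial^\alpha Y|\le C_\alpha k_j^{|\alpha|}|\phi_+||\phi_-| .$$

Complete the definition by $\omega=\omega(\phi_+)+d(\chi Y)$, where $\chi(t)$ is a fixed cutoff going from $0$ on the one-mode side to $1$ on the two-mode side. Then $\omega$ is smooth and closed. Its period around the cylinder is zero, as one sees on a circle where it comes from a single mode. So $\omega=d\iota$ globally.

On the gluing strips, $|\phi_+|^{-2}(\omega-\omega(\phi_+))$ is negligible. The form $|\phi_+|^{-2}\omega(\phi_+)$ is pointwise a linear isometry into $\mathbb R^3$, and its $N$-th derivatives are $O(k_j^N)$. So for large $j_0$, the map $\iota$ is an immersion.

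Let $\mathbf n$ be its unit normal. In the formula $2H=\gamma^{ab}\langle\partial_a\omega_b,\mathbf n\rangle$, derivatives of the scalar factor $|\phi_+|^2$ do not contribute. Hence, on the strips,
$$\gamma=|\phi_+|^4\big(|dz|^2+\text{negligible}\big),\qquad|H|=|\phi_+|^{-2}\big(f+\text{negligible}\big).$$
In particular $H$ vanishes nowhere on the cylinder, and we choose $\mathbf n$ so that $H>0$.

### 5.4. The metric

Put $h=(H/f)^2\gamma$. It equals $|dz|^2$ off the gluing strips, and differs from $|dz|^2$ by a negligible tensor on them. So $h$ extends smoothly to $x=0$ and agrees with $|dz|^2$ to infinite order there. The metric $g=f^2h$ is complete, since $\int_0f=\infty$ and the other end is a flat cylinder.

By conformal covariance, $\Phi=(f/H)^{1/2}\psi_0$ satisfies $D_h\Phi=f\Phi$. By (16) and the exponential decay of $\phi_{j_0}$ as $x\to\infty$,
$$\int f|\Phi|^2dv_h=\int\frac{f^2}H\,dv_h\le C+C\sum_jm_je^{-m_j/5}<\infty .$$
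By (1), $D_g$ has a nonzero $L^2$ eigenspinor of eigenvalue $1$.

For $n>2$, replace $h$ by its product with a flat $T^{n-2}$ carrying the trivial spin structure, and keep $f$. On spinors which are constant along $T^{n-2}$, the Dirac operator is a direct sum of copies of the two-dimensional one. So $\Phi$ gives a solution of $D_h\Phi=f\Phi$ with $\int f|\Phi|^2dv_h<\infty$, and (1) finishes the proof. ∎

## References

[BS] C. Bär, A. Strohmaier, *Semi-bounded restrictions of Dirac type operators and the unique continuation property*, arXiv:math-ph/0004002.

[C] P. R. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973), 401–414.

[D] Y. Domar, *On the existence of a largest subharmonic minorant of a given function*, Ark. Mat. 3 (1957), 429–440.

[F] T. Friedrich, *On the spinor representation of surfaces in Euclidean 3-space*, J. Geom. Phys. 28 (1998), 143–157.

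[GMP] C. Guillarmou, S. Moroianu, J. Park, *Eta invariant and Selberg zeta function of odd type over convex co-compact hyperbolic manifolds*, Adv. Math. 225 (2010); arXiv:0901.4082.

[K] B. G. Konopelchenko, *Induced surfaces and their integrable dynamics*, Stud. Appl. Math. 96 (1996), 9–51.

[KOY] H. Kalf, T. Ōkaji, O. Yamada, *Absence of eigenvalues of Dirac operators with potentials diverging at infinity*, Math. Nachr. 259 (2003), 19–41.

[L] J. Lott, *The Dirac operator and conformal compactification*, Int. Math. Res. Not. (2001); arXiv:math/0003140.

[LP] A. Logunov, H. Papazov, *An elliptic adaptation of ideas of Carleman and Domar from complex analysis related to Levinson's log log theorem*, arXiv:2012.07169.

[Ma] R. Mazzeo, *Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds*, Amer. J. Math. 113 (1991), 25–45.

[MM] A. Moroianu, S. Moroianu, *The Dirac spectrum on manifolds with gradient conformal vector fields*, J. Funct. Anal. 253 (2007); arXiv:math/0701635.

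[P] A. Pliś, *On non-uniqueness in Cauchy problem for an elliptic second order differential equation*, Bull. Acad. Polon. Sci. 11 (1963), 95–100.
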